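\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{main}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\MS}{\mathrm{MS}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\length}{length}

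\title[Integral Poincar\'e duality over an arbitrary field]{Integral Poincar\'e duality for rigid cohomology over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be any field of characteristic $p>0$, $C$ a Cohen ring of $k$, and $K=C[1/p]$. Petrequin \cite{Pet} proved that rigid cohomology and rigid homology, with coefficients in $K$, form a Poincar\'e duality theory in the sense of Bloch and Ogus \cite{BO}, with open immersions in place of \'etale maps. We prove the theorem with coefficients in $C$. We then show that, over an imperfect field, the finiteness one would expect of such an integral theory is impossible.

With coefficients in $K$, \'etale functoriality is known from the work of Cisinski--D\'eglise \cite{CDW} and D\'eglise--Mazzari \cite{DM}. Integral models of rigid cohomology have been constructed for \emph{perfect} $k$: by Ertl--Shiho--Sprang \cite{ESS} assuming resolution of singularities, and by Merici \cite{Mer} and Annala--Hoyois--Iwasa \cite{AHI} by motivic methods. Our construction adapts that of \cite{AHI}. It applies to every field, and it gives duality for regular varieties which need not be smooth.

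\begin{main}\label{A}
For $k$-varieties $X$ and closed subschemes $Y\subset X$ there are $C$-modules $H^i_Y(X)$ and $H_i(X)$ with the following properties.
\begin{enumerate}
\item $H^i_Y(X)$ is contravariant for cartesian squares of pairs and satisfies excision. For $Z\subset Y\subset X$ there is a natural long exact sequence
$$\cdots\to H^i_Z(X)\to H^i_Y(X)\to H^i_{Y-Z}(X-Z)\to\cdots.$$
\item $H_i(X)$ is covariant for proper maps and contravariant for \'etale maps, and these operations commute in cartesian squares. There is a long exact sequence, natural for both,
$$\cdots\to H_i(Y)\to H_i(X)\to H_i(X-Y)\to\cdots.$$
\item {\bf (cap product)} There is a product $H_i(X)\otimes H^j_Y(X)\to H_{i-j}(Y)$, compatible with \'etale restriction, such that $g_*(\alpha\cap g^*\beta)=g_*\alpha\cap\beta$ for $g$ proper.
\item {\bf (fundamental class)} An irreducible $X$ of dimension $d$ has a class $\eta_X\in H_{2d}(X)$, compatible with \'etale restriction.
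\item {\bf (Poincar\'e duality)} If $X$ is moreover regular, $\eta_X\cap:H^{2d-i}_Y(X)\to H_i(Y)$ is an isomorphism, compatible with the long exact sequences.
\item {\bf (crystalline comparison)} For $X$ smooth there is a natural ring map $H^*(X)\to H^*_\crys(X/C)$. It is bijective if $X$ is projective.
\item {\bf (torsion)} Given $X$ and $Y$, there is an $N$ such that every $H^i_Y(X)$ and $H_i(X)$ is the direct sum of a free module of finite rank and a module killed by $p^N$.
\item {\bf (rigid comparison)} There are isomorphisms
$$H^i_Y(X)\otimes K\simeq H^i_{Y,\rig}(X/K),\qquad H_i(X)\otimes K\simeq H^i_{c,\rig}(X/K)^\vee.$$
They respect pull-backs and cup products in cohomology, proper push-forwards and open restrictions in homology, and the long exact sequences.
\item {\bf (naturality in $C$)} The group $\Aut(C/k)$ of automorphisms of $C$ which are the identity modulo $p$ acts semilinearly on the theory, compatibly with {\rm(6)} and {\rm(8)}.
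\end{enumerate}
\end{main}

The statement one would most like is Theorem \ref{A} with finitely generated groups. It fails over every imperfect field, already for a smooth affine curve, for any theory which comes from complexes in the following sense.

\begin{main}\label{B}
Let $a\in k-k^p$ and $U=\Gm-\{z^{p^3}=a\}$. Let $A$ be a presheaf of complexes of $C$-modules on smooth $k$-varieties, with $A(\Spec k)\simeq C$ and a natural isomorphism $A\otimes_CK\simeq R\Gamma_\rig(-/K)$. Assume that:
\begin{enumerate}
\item[(a)] there is a natural $C$-linear map $s:A(X)[-1]\to A(X\times\Gm)$, inducing the product with $\dlog x$ on rigid cohomology, such that $(\mathrm{pr}^*,s)$ is an isomorphism $A(X)\oplus A(X)[-1]\simeq A(X\times\Gm)$;
\item[(b)] the action of each $\tau\in\Aut(C/k)$ on $R\Gamma_\rig(-/K)$ is induced by an endomorphism of $A$ as a presheaf of complexes of abelian groups.
\end{enumerate}
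Then $H^1A(U)\oplus H^2A(U)$ is not finitely generated over $C$.
\end{main}

Condition (b) holds, by transport of structure, for any construction which depends only on $k$ and $C$. Abe and Crew \cite{AC} exclude finitely generated theories with finite \'etale descent. Theorem \ref{B} assumes no descent of any kind.

Even without naturality in $C$, and even modulo torsion, one cannot have all the axioms of a Weil cohomology.

\begin{main}\label{C}
Let $a\in k-k^p$ and $k'=k(a^{1/p^2})$. It is impossible to choose, for every abelian variety $Y$ over $k'$, a graded $C$-lattice $L^*(Y)\subset H^*_\rig(Y/K)$ so that:
\begin{enumerate}
\item[(a)] the $L^*(Y)$ are subrings, are stable under pull-back by homomorphisms, contain the first Chern classes, and have $\Tr_{Y/k'}L^{2\dim Y}(Y)\subset C$;
\item[(b)] $L^*(Y\times_{k'}Y')=L^*(Y)\otimes_CL^*(Y')$;
\item[(c)] $L^1(Y_0\times_kk')\supset H^1_\crys(Y_0/C)$ for abelian varieties $Y_0$ over $k$.
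\end{enumerate}
\end{main}

For perfect $k$ we do not prove finite generation. It is obtained in \cite{ESS} under resolution hypotheses; see \cite{PS} for resolution in large characteristic. We also do not prove that the torsion vanishes outside the usual range of degrees. Finally, tensoring Theorem \ref{A} with $K$ gives the statement of Petrequin's theorem, but we do not compare our construction of the cap product and fundamental class with his.

The first three sections prove the three theorems. The last applies Theorem \ref{B} to our theory and to perfect pairings.

\medskip\noindent{\sc Notation.} A variety is a separated $k$-scheme of finite type, and $H^i(X)=H^i_X(X)$. Complexes and their diagrams are taken in the derived $\infty$-category. Commutative algebras there are $E_\infty$-algebras, and $\map$ denotes the mapping spectrum.

\section{Proof of Theorem \ref{A}}

We first construct a motivic ring spectrum. We then deduce the duality axioms, bound the torsion, and compare with rigid cohomology.

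\subsection{Review of rigid cohomology}
Put $\cR(X)=R\Gamma_\rig(X/K)$. It is a presheaf of commutative $K$-algebras in degrees $\geq0$, natural in $C$; it is the cohomology of the structure sheaf on the site of \cite{LS}.

\begin{theo}[\cite{Ber1,Ber2,Tsu}]\label{rig}
\begin{enumerate}
\item On smooth varieties $\cR$ is homotopy invariant and satisfies the K\"unneth formula.
\item For $X$ smooth there is a natural algebra map $\cR(X)\to R\Gamma_\crys(X/C)[1/p]$. It is an isomorphism if $X$ is proper.
\item $\cR$ has descent for open covers and proper surjections. It is thus an $h$-sheaf, hypercomplete because it is bounded below.
\item If $\overline X$ is a compactification of $X$, then $R\Gamma_{c,\rig}(X/K)$ is the fibre of $\cR(\overline X)\to\cR(\overline X-X)$, naturally in the pair.
\end{enumerate}
\end{theo}

\subsection{Review of motives}
Let $H\Z$ be the motivic cohomology spectrum, pulled back from $\F_p$, and let $\DM(X)$ be the category of $H\Z$-modules in $\mathrm{SH}(X)$. These categories are oriented and have the six operations \cite{CD}. The functors $f^*$ and $f_!$ preserve compact objects, so $f_*$ and $f^!$ preserve colimits. We write $M(X)$ for the motive of a smooth variety.

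\begin{theo}\label{mot}
\begin{enumerate}
\item {\rm(\cite{DJK}, \cite[Appendix C]{DFJK})} For a regular affine variety $f:X\to\Spec k$ of pure dimension $d$, there is an isomorphism $\one_X(d)[2d]\simeq f^!\one$, compatible with \'etale restriction.
\item {\rm(\cite[\S\S4.4, 14.3, 15.2, 16.1]{CD})} Rational motives satisfy $h$-hyperdescent and are invariant under finite universal homeomorphisms and purely inseparable field extensions. The compact objects of $\DM(X)_\Q$ form the thick subcategory generated by the $g_*\one_Y(n)$, with $Y$ regular and $g:Y\to X$ projective.
\item {\rm(Morel; \cite[\S16.2]{CD})} Every rational object of $\mathrm{SH}(k)$ is an $H\Q$-module, since $-1$ is a sum of squares in $k$.
\end{enumerate}
\end{theo}

Let $\mathcal S$ be the category of Nisnevich sheaves of spectra on smooth $k$-schemes which satisfy elementary blow-up excision. The category $\MS(k)$ of \cite{AHI} is obtained from $\mathcal S$ by inverting the pointed projective line for the tensor product. Its $\mathbb A^1$-invariant objects form $\mathrm{SH}(k)$ and are stable under colimits. Put $T=(\PP^1,\infty)[-2]$.

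\begin{theo}[\cite{AHI}]\label{ahi}
\begin{enumerate}
\item Smooth projective varieties are dualizable in $\MS(k)$.
\item $X\mapsto R\Gamma_\crys(X/\Z_p)$ is represented by a commutative $H\Z$-algebra $H$ in $\MS(k)$. The class $c=c_1(\mathcal O(1)):T\to H$ induces $H\otimes T\simeq H$.
\item $H\Q$ is an idempotent commutative algebra in $\MS(k)$.
\end{enumerate}
\end{theo}

The algebra structure in (2) comes from the associated graded of the filtered cyclotomic trace, followed by the map from syntomic to crystalline cohomology \cite[\S6]{AHI}.

Let $\cP\subset\DM(k)$ be the thick subcategory generated by the $M(X)(n)$ with $X$ smooth and projective. Its objects are compact and dualizable, and it is stable under tensor products and duals. Let $\cL$ be its closure under colimits.

\begin{lemma}\label{gen}
The objects $P_\Q$ with $P\in\cP$ generate $\DM(k)_\Q$. In particular $\DM(k)_\Q\subset\cL$.
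\end{lemma}

\begin{proof}
By Theorem \ref{mot}(2) we may pass to the perfect closure of $k$, where the twisted motives of smooth projective varieties $Y$ generate. For large $n$ the Frobenius twist $Y^{(p^n)}$ descends to a smooth projective $k$-variety. The map $Y\to Y^{(p^n)}$ is a finite universal homeomorphism, hence an isomorphism on rational motives.
\end{proof}

\subsection{The integral spectrum}
A \emph{periodic pair} is a commutative algebra $\mathcal F$ in $\mathcal S$ with a class $c:T\to\mathcal F$ such that multiplication by $c$ gives $\mathcal F\simeq\underline{\Hom}(T,\mathcal F)$.

\begin{lemma}\label{rho}
There is a functor $\rho$ from periodic pairs to commutative algebras in $\MS(k)$, with $\map(T^{\otimes n}\otimes X_+,\rho\mathcal F)\simeq\mathcal F(X)$ for all $n\in\Z$. For the algebra $H$ above, $\rho(\Omega^\infty H)\simeq H$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the free commutative algebra on $T$. Let $\mathcal V$ be the monoidal localization of $\mathrm{Mod}_{\mathcal U}(\mathcal S)$ at the multiplication $\mathcal U\otimes T\to\mathcal U$. The commutative algebras in $\mathcal V$ are the periodic pairs. Since $T$ becomes the unit in $\mathcal V$, the universal property of inversion \cite{Rob} gives a symmetric monoidal left adjoint $\MS(k)\to\mathcal V$. Let $\rho$ be its right adjoint. The formula follows by adjunction.

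The class $c$ gives a functor $\mathrm{Mod}_{\mathcal U}(\mathcal S)\to\mathrm{Mod}_H(\MS(k))$, which factors through $\mathcal V$. By the universal property, the composite $\MS(k)\to\mathcal V\to\mathrm{Mod}_H(\MS(k))$ is $H\otimes-$. Evaluating the right adjoints on the unit proves the last assertion.
\end{proof}

Put $\cC(X)=R\Gamma_\crys(X/C)$. It is an algebra over $\Omega^\infty H$, and $(\cC,c)$ is a periodic pair. Indeed, descent, blow-up excision and the projective line formula can be checked modulo $p$, where they are standard properties of de Rham cohomology. Thus $\rho\cC$ is an $H$-algebra, and hence a commutative algebra in $\mathcal M=\mathrm{Mod}_{H\Z}(\MS(k))$.

For $X$ smooth and projective, $H\Z\otimes X_+=\underline{\Hom}(X_+^\vee,H\Z)$ is already $\mathbb A^1$-invariant, so it equals $M(X)$. It follows that the inclusion $\cL\subset\mathcal M$ is symmetric monoidal and preserves colimits and compact objects. Its right adjoint $r$ is therefore lax symmetric monoidal and preserves colimits. We set
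$$\E=r(\rho\cC).$$
This is a commutative algebra in $\DM(k)$ which belongs to $\cL$. As $r$ commutes with twists, $c$ gives $\E(1)\simeq\E$. We use this to omit twists on $\E$.

The counit gives algebra maps $\map(M(X),\E)\to\cC(X)$, which are isomorphisms when $X$ is projective. In particular $\map(\one,\E)=C$. The group $\Aut(C/k)$ acts on $\cC$ under $\Omega^\infty H$, and therefore on $\E$.

\subsection{Cohomology and homology}
For $f:X\to\Spec k$ and a closed immersion $i:Y\to X$, put $h_c(X)=f_!\one_X$ and
$$H^j_Y(X)=\Hom(i_*\one_Y,f^*\E[j]),\qquad H_j(X)=\Hom(h_c(X)[j],\E).$$
These are modules over $\Hom(\one,\E)=C$, and we have just proved property (6).

Property (1) follows from proper base change and the localization triangle. The object $h_c(X)$ is contravariant for proper maps and covariant for \'etale maps, and base change makes these operations commute. Together with the triangle $h_c(X-Y)\to h_c(X)\to h_c(Y)$, this gives (2).

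\subsection{Fundamental class}
If $g:Z\to\Spec k$ has dimension less than $d$, then $\Hom(\one_Z(d)[j],g^!\one)=0$ for all $j$. Indeed, localization reduces us to the case where $Z$ is regular, affine and irreducible. By Theorem \ref{mot}(1) the group is then a motivic cohomology group of negative weight, which vanishes on regular $\F_p$-schemes.

So, for $X$ irreducible of dimension $d$, the group $\Hom(\one_X(d)[2d],f^!\one)$ does not change when $X$ is replaced by a nonempty regular affine open subset of $X_{\mathrm{red}}$. Theorem \ref{mot}(1) provides an element $[X]$ of this group. It is independent of the open subset and compatible with \'etale restriction, provided we sum over the components of a reducible source. We let $\eta_X$ be its image under $\one\to\E$. This proves (4).

\subsection{Cap product and duality}
A class $\alpha\in H_m(X)$ is a map $\one_X[m]\to f^!\E$. It extends to a map of $f^*\E$-modules $\widetilde\alpha:f^*\E[m]\to f^!\E$. For $\beta\in H^j_Y(X)$ set
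$$\alpha\cap\beta=\widetilde\alpha\circ\beta\in\Hom(i_*\one_Y,f^!\E[j-m])=H_{m-j}(Y).$$
This commutes with \'etale restriction. If $g:X'\to X$ is proper and $\alpha\in H_m(X')$, the module map attached to $g_*\alpha$ is the composite
$$f^*\E[m]\to g_*g^*f^*\E[m]\xrightarrow{g_*\widetilde\alpha}g_*g^!f^!\E\to f^!\E.$$
Composing with $\beta$ gives the projection formula. This proves (3).

Suppose now that $X$ is regular. The map $\widetilde\eta_X$ factors as
$$f^*\E(d)[2d]\xrightarrow{[X]\otimes1}f^!\one\otimes f^*\E\to f^!\E.$$
The first arrow is an isomorphism on each affine open subset, by Theorem \ref{mot}(1). The second is an isomorphism when $\E$ is replaced by a dualizable object. Both of its sides commute with colimits, and $\E\in\cL$, so it is an isomorphism for $\E$. Applying $\Hom(i_*\one_Y,-)$ gives (5).

\subsection{Torsion}
Let $\cP'$ be the class of $M\in\DM(k)$ such that some nonzero multiple of $\mathrm{id}_M$ factors through an object of $\cP$. These are the objects killed by a nonzero integer in the Verdier quotient $\DM(k)/\cP$. So $\cP'$ is thick. It is also stable under twists and under $\underline{\Hom}(-,\one)$.

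\begin{lemma}\label{isog}
For every variety $f:X\to\Spec k$, both $f_!\one_X$ and $f_*\one_X$ belong to $\cP'$.
\end{lemma}

\begin{proof}
For compact $M$ we have $\Hom(M_\Q,M'_\Q)=\Hom(M,M')\otimes\Q$. By Lemma \ref{gen}, $M_\Q$ is thus a retract of some $P_\Q$ with $P\in\cP$. Clearing denominators gives $M\in\cP'$. This applies to $f_!\one_X$.

The same argument in $\DM(X)$, using Theorem \ref{mot}(2), factors a nonzero multiple of the identity of $\one_X$ through the thick subcategory generated by the $g_*\one_Y(n)$ with $Y$ regular. Apply $f_*$. It remains to treat a regular connected $X$, of dimension $d$ say. In that case
$$f_*\one_X(d)[2d]\simeq f_*f^!\one\simeq\underline{\Hom}(f_!\one_X,\one)\in\cP'.\qedhere$$
\end{proof}

Since $\E\in\cL$, the projection formula for dualizable objects gives $f_*f^*\E=f_*\one_X\otimes\E$. Hence $H^*_Y(X)=\Hom(\one,M\otimes\E[*])$, where $M\in\cP'$ is the fibre of the restriction from $f_*\one_X$ to the corresponding object for $X-Y$. Likewise $H_*(X)=\Hom(M[*],\E)$ with $M=h_c(X)\in\cP'$.

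For $M\in\cP$, both of these graded modules are finitely generated over $C$, by (6). So, if $V$ denotes $H^*_Y(X)$ or $H_*(X)$, multiplication by a nonzero integer on $V$ factors through a finitely generated module $V'$. The torsion of $V$ then has bounded exponent, and $V/V_{\mathrm{tors}}$ embeds in $V'/V'_{\mathrm{tors}}$. This quotient is free of finite rank, which proves (7).

\subsection{Comparison with rigid cohomology}
By Theorem \ref{rig}(2), the class $c$ lifts uniquely from $\cC[1/p]$ to $\cR$. We obtain a map of periodic pairs, and so an algebra map $\rho\cR\to(\rho\cC)_\Q$.

The source is rational and $\mathbb A^1$-invariant, so it is an $H\Q$-module. As $H\Q$ is idempotent, the map is one of $H\Q$-algebras, and in particular lies in $\mathcal M$. It is an isomorphism on smooth projective varieties, and its source lies in $\cL$ by Lemma \ref{gen}. Applying $r$ gives an isomorphism of algebras
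$$\rho\cR\simeq\E_\Q.$$

We must extend this comparison to all varieties. Over an imperfect field a variety need not have an $h$-cover by a smooth one, so an argument is needed.

\begin{lemma}\label{h}
Restriction to smooth varieties is fully faithful on hypercomplete $h$-sheaves of commutative algebras.
\end{lemma}

\begin{proof}
Let $\mathcal B_n$ be the category of reduced varieties $Y$ such that $\Phi_nY=(Y^{(p^n)})_{\mathrm{red}}$ is smooth over $k$. Let $\mathcal B$ be the increasing union of the $\mathcal B_n$. It contains every variety which is smooth over a finite extension $k'$ of $k$, since $(k'\otimes_{k,\mathrm{Frob}^n}k)_{\mathrm{red}}$ is separable over $k$ for large $n$. By \cite[Theorem 4.1]{dJ}, every variety has an $h$-cover by objects of $\mathcal B$. The comparison lemma for hypersheaves \cite[Appendix A]{Aok} shows that restriction to presheaves on $\mathcal B$ is fully faithful.

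Now $h$-sheaves invert finite universal homeomorphisms. Consider the inclusion $\mathcal B_0\subset\mathcal B_n$ and the functor $\Phi_n:\mathcal B_n\to\mathcal B_0$. Relative Frobenius gives natural universal homeomorphisms from the identity functors to the two composites. So restriction from $\mathcal B_n$ to $\mathcal B_0$ is an equivalence on presheaves which invert these maps. Passing to the limit over $n$ proves the lemma.
\end{proof}

Both $X\mapsto\map(\one_X,f^*\E_\Q)$ and $\cR$ are hypercomplete $h$-sheaves, and they agree on smooth varieties. By Lemma \ref{h} they agree everywhere, as presheaves of algebras. Taking fibres gives the first isomorphism in (8).

Put $\omega(M)=\map(\one,M\otimes\E_\Q)$. Localization and Theorem \ref{rig}(4) give $\omega(h_c(X))\simeq R\Gamma_{c,\rig}(X/K)$. This is natural in compactified pairs, so it respects proper pull-backs, open push-forwards and the long exact sequences.

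By the crystalline K\"unneth formula, $\omega$ is symmetric monoidal on $\cP$, so it preserves duals there. Thus the evaluation pairing
$$\map(M,\E_\Q)\otimes_K\omega(M)\to K$$
is perfect for $M\in\cP$. It is then perfect for $M\in\cP'$, because $M_\Q$ is a retract of some $P_\Q$. Taking $M=h_c(X)$ gives the second isomorphism in (8).

All these constructions are functorial in the diagram $\Omega^\infty H\to\cC\to\cC[1/p]\leftarrow\cR$, on which $\Aut(C/k)$ acts. This gives (9) and completes the proof of Theorem \ref{A}.

\section{Failure of finite generation}

We prove Theorem \ref{B}. Put $q=p^3$. We build a complex out of $n+1$ copies of one fixed complex of rank one. Stability under an automorphism of $C$ distorts its lattice by an amount quadratic in $n$, while finite torsion allows only a linear amount.

\subsection{An automorphism of the Cohen ring}
Choose a $p$-basis $\Sigma$ of $k$ containing $a$, and lifts $\tilde b\in C$ of its elements. Recall that a local homomorphism from a Cohen ring to $C$, or to $C/p^N$, is determined by its residue map and the images of the lifted $p$-basis. Any lifts of the prescribed residues may be taken as these images. Let $\tau\in\Aut(C/k)$ be given by
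$$\tau(\tilde a)=(1+p^2)\tilde a,\qquad\tau(\tilde b)=\tilde b\quad(b\neq a).$$
Put $\lambda=\log(1+p^2)\in\Z_p$. It has valuation $2$, also when $p=2$.

\begin{lemma}\label{cob}
If $x\in K$, $\mu\in\Q_p$ and $\tau(x)-x-\mu\in C$, then $\mu\in\Z_p$.
\end{lemma}

\begin{proof}
Choose $N\geq1$ with $p^Nx,\,p^N\mu\in C$. The field $k_1=k^{p^N}(\Sigma-\{a\})$ has the $p$-basis $\{a^{p^N}\}\cup(\Sigma-\{a\})$. Embed a Cohen ring $C_1$ of $k_1$ in $C$ by means of the lifts $\tilde a^{p^N}$ and $\tilde b$. Then $C$ is free over $C_1$ on the $\tilde a^i$ with $0\leq i<p^N$.

Since $(1+p^2)^{p^N}\equiv1\pmod{p^N}$, uniqueness shows that $\tau$ is the identity on $C_1$ modulo $p^N$. Writing $p^Nx=\sum c_i\tilde a^i$ with $c_i\in C_1$, we get
$$p^N\mu\equiv\sum_i\big((1+p^2)^i-1\big)c_i\tilde a^i\pmod{p^N}.$$
The coefficient of $\tilde a^0$ on the right is zero. Hence $p^N\mu\equiv0\pmod{p^N}$.
\end{proof}

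\subsection{The path space}
We use the classical cosimplicial model for paths from $1$ to $z$ in $\Gm$; see \cite{Woj} and \cite[\S3]{DG}. Let $P^j=\Gm\times\Gm^j$, with coordinates $(z;x_1,\dots,x_j)$. The first coface inserts $1$ before $x_1$, the last appends $z$, and the others repeat one of the $x_i$. The codegeneracies omit one of the $x_i$. Let $P^\bullet_U$ be the part where $z\in U$, and set
$$F_j=\cone\big(A(P^j)\to A(P^j_U)\big)[1],\qquad G=F_0.$$
Let $0=B_{-1}\to B_0\to B_1\to\cdots$ be the skeleton filtration of the realization of the simplicial complex $F_\bullet$.

The cone of $B_{j-1}\to B_j$ is $N_j[j]$, where $N_j$ is the total cofibre of the $j$-dimensional cube of degeneracies ending at $F_j$. These degeneracies are pull-backs by coordinate projections. Applying hypothesis (a) once for each $x_i$ gives $N_j\simeq G[-j]$, and so
\begin{equation}\label{gr}
\cone(B_{j-1}\to B_j)\simeq G.
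\end{equation}
On rigid cohomology, the inverse of this isomorphism is the product with $\pm\dlog x_j\wedge\dots\wedge\dlog x_1$.

\begin{prop}\label{log}
The complex $G\otimes K$ is one-dimensional and concentrated in degree $0$. Thus the $W_j=H^0(B_j)\otimes K$ form a flag with $\dim W_j=j+1$. There are $u_j\in W_j$ such that:
\begin{enumerate}
\item under \eqref{gr}, $u_j$ maps to a generator of the lattice $H^0(G)/\mathrm{torsion}$;
\item $\tau u_j\equiv u_j-(\lambda/q)\,u_{j-1}\pmod{W_{j-2}}$ for $j\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U'=\Gm-\{a\}$ and $F'_j=\cone(\cR(P^j)\to\cR(P^j_{U'}))[1]$. Raising all coordinates to the power $q$ is a cosimplicial finite universal homeomorphism $\pi:P^\bullet\to P^\bullet$, and $\pi^{-1}(P^\bullet_{U'})=P^\bullet_U$. It gives a $\tau$-equivariant isomorphism $\pi^*:F'_\bullet\simeq F_\bullet\otimes K$. The cohomology of $F'_0$ is the line spanned by $\dlog(z-\tilde a)$, in degree $0$. This proves the first assertion.

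To see the action of $\tau$, embed the compactification $(\PP^1_k)^{j+1}$ of $P^j$ in the formal scheme $(\widehat\PP^1_C)^{j+1}\times\widehat{\mathbb G}_{m,C}$, by setting the last coordinate $w$ equal to $a$. The cosimplicial maps extend to these formal schemes, fixing $w$. The tube is the product of $(\PP^1_K)^{j+1}$ with the disc $|w-\tilde a|<1$. The automorphism $\tau$ acts through the coefficients and fixes all the coordinates. In particular, the analytic function $\ell=\log(w/\tilde a)$ satisfies $\tau\ell=\ell-\lambda$.

Let $Q_j$ be the complex of global overconvergent forms for $P^j_{U'}$, modulo those for $P^j$. The latter inject in the former by analytic continuation, so there is a natural map $Q_\bullet[1]\to F'_\bullet$. Put
$$\theta=\dlog(z-w),\qquad\omega_j=\dlog x_j\wedge\dots\wedge\dlog x_1\wedge\theta\in Q_j.$$
By the K\"unneth formula, $\omega_j$ generates the cohomology of the $j$th graded piece of the skeleton filtration of $F'_\bullet$.

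The form $(\dlog z-\dlog w)\wedge\theta=\dlog z\wedge\dlog w$ has no pole along $z=w$. All faces except the last kill $\omega_j$. So the alternating sum $\partial$ of the faces satisfies
$$\partial\omega_j=(-1)^j\dlog z\wedge\omega_{j-1}=(-1)^j\,d\ell\wedge\omega_{j-1}\quad\text{in }Q_{j-1}.$$
The total differential on $Q_j$ is $\partial+(-1)^jd$. Therefore
$$v_j=\sum_{i=0}^j\frac{\ell^i}{i!}\,\omega_{j-i}$$
is a cocycle in the $j$th skeleton, with leading term $\omega_j$. Substituting $\ell-\lambda$ for $\ell$ gives
$$\tau v_j=\sum_{i=0}^j\frac{(-\lambda)^i}{i!}\,v_{j-i}.$$

Choose $m\in\Z$ so that $p^m\pi^*v_0$ generates $H^0(G)/\mathrm{torsion}$. Since $\pi^*\dlog x_i=q\dlog x_i$, the elements $u_j=p^mq^{-j}\pi^*v_j$ satisfy (1) and (2).
\end{proof}

\subsection{Counting lengths}
Suppose that $H^1A(U)$ and $H^2A(U)$ are finitely generated. By (a), so is the cohomology of $A(\Gm)$. Hence $H^0(G)$ and $H^1(G)$ are finitely generated. Let $t_0$ and $t_1$ be the lengths of their torsion submodules. Note that all of $H^1(G)$ is torsion.

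Fix $n$. By \eqref{gr}, the image $\Lambda$ of $H^0(B_n)$ in $W_n$ is a lattice. For $0\leq j\leq n$, define $e_j\in\Z$ by requiring that the image of $\Lambda\cap W_j$ in $W_j/W_{j-1}$ be $p^{e_j}Cu_j$.

\begin{lemma}\label{up}
We have $e_j\geq e_{j-1}+1$.
\end{lemma}

\begin{proof}
By hypothesis (b), $\tau\Lambda\subset\Lambda$. Choose $y=p^{e_j}(u_j+xu_{j-1}+\cdots)$ in $\Lambda\cap W_j$, with $x\in K$. Then $\tau y-y$ lies in $\Lambda\cap W_{j-1}$, and its coefficient on $u_{j-1}$ is $p^{e_j}(\tau x-x-\lambda/q)$. So
$$p^{e_j-e_{j-1}}(\tau x-x-\lambda/q)\in C.$$
Lemma \ref{cob} gives $p^{e_j-e_{j-1}}\lambda/q\in\Z_p$. The valuation of $\lambda/q$ is $-1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{down}
We have $\sum_{j=0}^n|e_j|\leq(n+1)(t_0+t_1)$.
\end{lemma}

\begin{proof}
Let $p^{\beta_j}Cu_j$ be the image of $H^0(B_j)$ in $W_j/W_{j-1}$. Then $\beta_j\geq0$ and $e_j\leq\beta_j$. In the exact sequence
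$$H^0(B_j)\to H^0(G)\to H^1(B_{j-1})\to H^1(B_j)\to H^1(G),$$
the cokernel of the first map has length at least $\beta_j$. Thus
$$\beta_j+\length H^1(B_j)\leq\length H^1(B_{j-1})+t_1.$$
Summing gives $\sum\beta_j\leq(n+1)t_1$.

For the lower bound put $D_j=\cone(B_{j-1}\to B_n)$. There are triangles $G\to D_j\to D_{j+1}$, and $D_{n+1}=0$. Let $r_j$ be the length of the torsion of $H^0(D_j)$. Let $S_j\subset H^0(D_j)$ be the inverse image of the torsion of $H^0(D_{j+1})$, and let $I_j\subset S_j$ be the image of $H^0(G)$.

The image of $S_j$ in $W_j/W_{j-1}$ is $p^{-\alpha_j}Cu_j$ for some $\alpha_j\geq0$. It contains the image of $\Lambda\cap W_j$, so $e_j\geq-\alpha_j$. The torsion of $S_j$ has length $r_j$. That of $I_j$ has length at most $t_0$, since $I_j$ is a quotient of $H^0(G)$ by a torsion submodule. Hence
$$\alpha_j+r_j-t_0\leq\length(S_j/I_j)\leq r_{j+1}.$$
Summing gives $\sum\alpha_j\leq(n+1)t_0$. Finally, $|e_j|\leq\alpha_j+\beta_j$.
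\end{proof}

Now take $n=2m-1$. The two lemmas give
$$m^2\leq\sum_{j=0}^{m-1}(e_{j+m}-e_j)\leq\sum_{j=0}^n|e_j|\leq2m(t_0+t_1).$$
This is false for large $m$, and Theorem \ref{B} is proved.

\section{Failure of the K\"unneth formula}

We prove Theorem \ref{C}. The argument is in the spirit of Serre's obstruction to rational coefficients. It uses the quotients of products of supersingular elliptic curves which appear in Moret-Bailly's families \cite{MB}. Assume that lattices $L^*(Y)$ as in the theorem exist.

\subsection{Covolumes}
Embed $C$ in the ring $W$ of Witt vectors of $k^{\mathrm{perf}}$. For an abelian variety $Y$ over $k'$, base change and Theorem \ref{rig}(2) identify $H^*_\rig(Y/K)\otimes_KW[1/p]$ with the rational crystalline cohomology of $Y\times_{k'}k^{\mathrm{perf}}$. The trace $\Tr_{Y/k'}$ is the one induced by this identification, so it computes intersection numbers over $k'$.

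We use three standard facts over $k^{\mathrm{perf}}$ \cite{BBM}.
\begin{itemize}
\item The crystalline cohomology of an abelian variety is the exterior algebra on $H^1$, and the trace identifies $\det H^1$ with $W$.
\item The class of the Poincar\'e bundle lies in $H^1(Y)\otimes H^1(Y^t)$ and defines a perfect duality.
\item If the kernel $J$ of an isogeny is killed by Frobenius, the cokernel of the induced map on $H^1$ is naturally the Frobenius twist of the cotangent space of $J$.
\end{itemize}

Let $\nu(Y)$ be the valuation of $\Tr_{Y/k'}(\det L^1(Y))$. By (a), $\nu(Y)\geq0$. By (a) and (b), the Poincar\'e class lies in $L^1(Y)\otimes L^1(Y^t)$. Taking its determinant gives $\nu(Y)+\nu(Y^t)\leq0$. Hence $\nu(Y)=0$ for every $Y$.

It follows that the inclusion in (c) is an equality. It also follows that an isogeny of degree $p$ induces an inclusion of colength one on $L^1$.

\subsection{Supersingular abelian varieties}
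Let $E$ be a supersingular elliptic curve over $\F_p$, with Frobenius endomorphism $F$. The kernel of $F$ on $E^r_{k'}$ is $\alpha_p^r$. A basis of the cotangent space of $E$ identifies $L^1(E^r_{k'})/F^*L^1(E^r_{k'})$ with the dual of $k^r$.

A line $\Delta\subset k'^r$ is the Lie algebra of a subgroup of $\alpha_p^r$ of order $p$. Let $Y_\Delta$ be the quotient of $E^r_{k'}$ by this subgroup. Since $F$ factors through $Y_\Delta$, we have
$$F^*L^1(E^r_{k'})\subset L^1(Y_\Delta)\subset L^1(E^r_{k'}),$$
and the second inclusion has colength one. So $L^1(Y_\Delta)$ defines a hyperplane in the dual of $k^r$. Let $\varphi(\Delta)\subset k^r$ be the orthogonal line.

If a coordinate projection maps $\Delta$ into a line $\Delta'$, it induces a homomorphism $Y_\Delta\to Y_{\Delta'}$. It therefore maps $\varphi(\Delta)$ into $\varphi(\Delta')$. If $\Delta$ is defined over $k$, the lattices are crystalline, and the third fact above shows that $\varphi(\Delta)$ is the Frobenius twist of $\Delta$. In particular $\varphi(k'(1,a))=k(1,a^p)$.

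Put $t=a^{1/p^2}$ and let $\Delta$ be spanned by $(1,t,\dots,t^{p^2})$. Let $(s_0,\dots,s_{p^2})$ span $\varphi(\Delta)$. Projecting to the first and last coordinates gives $s_{p^2}=a^ps_0$. Projecting to consecutive coordinates shows that all the pairs $(s_i,s_{i+1})$ lie on the single line $\varphi(k'(1,t))$.

If this line is $k(0,1)$, then $s_i=0$ for $i<p^2$, and also $s_{p^2}=a^ps_0=0$. This is absurd. So the line is $k(1,s)$ with $s\in k$. Then $s_i=s^is_0$ and $s_0\neq0$, whence $s^{p^2}=a^p$. Thus $a=s^p$, contrary to the choice of $a$. This proves Theorem \ref{C}.

\section{Applications}

We keep the imperfect field $k$ and the curve $U$ of Theorem \ref{B}.

\subsection{Infinite torsion}

\begin{coro}
For the theory of Theorem \ref{A}, the torsion of $H^1(U)\oplus H^2(U)$ has bounded exponent and infinite length.
\end{coro}

\begin{proof}
Take $A(X)=\map(M(X),\E)$. Hypothesis (b) of Theorem \ref{B} holds by the construction of $\E$. The isomorphisms $M(\Gm)\simeq\one\oplus\one(1)[1]$ and $\E(1)\simeq\E$ show that the product with a generator of $H^1(\Gm)\simeq C$ gives a decomposition as in (a). The Mayer--Vietoris boundary identifies $H^1(\Gm)$ with $H^2_\crys(\PP^1/C)$, and sends $\dlog x$ to $\pm c_1(\mathcal O(1))$. So $\dlog x$ is such a generator. Now apply Theorem \ref{B} and Theorem \ref{A}(7).
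\end{proof}

\subsection{Perfect pairings}
Over $K$, cohomology and cohomology with compact support of a smooth variety are dual to each other. This has no integral analogue, whatever definition of compact support is chosen.

\begin{coro}
Let $A$ be as in Theorem \ref{B}. There is no complex $A_c$ with a pairing $A(U)\otimes^L_CA_c\to C[-2]$ which identifies each factor with the shifted derived dual of the other.
\end{coro}

\begin{proof}
Otherwise $A(U)$ would map isomorphically to its derived bidual over $C$. It would then be derived $p$-complete, and $A(U)\otimes^L_Ck$ would map isomorphically to its bidual over $k$. The cohomology of $A(U)\otimes^L_Ck$ would thus be finite-dimensional in each degree. Each $H^iA(U)$ would be derived $p$-complete with finite-dimensional reduction modulo $p$, hence finitely generated by the derived Nakayama lemma. This contradicts Theorem \ref{B}.
\end{proof}

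\end{document}
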